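\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\sn}{\mathsf{n}}

\begin{document}

\begin{center}
{\Large\bf Hard rods with a domain wall: expansion to all orders\\[1ex] and validity of the Navier-Stokes equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}

\noindent For hard rods started from two different generalized Gibbs states on the two half-lines, Doyon and Spohn (2017) found the self-similar solution of the Euler equations. We prove from the microscopic dynamics that their solution is the first term of a complete asymptotic series in $1/t$, and we give a formula for all coefficients. The series holds pointwise in space, for densities, currents and clusters of rods, and for junctions of any bounded width. We then prove that the mean currents obey the nonlinear Navier-Stokes law with error $O(t^{-2})$, however different the two states are. For slowly varying initial data this law has recently been found to fail at positive macroscopic times. It survives here because molecular chaos holds with exponentially small error, unless both colliding velocities are close to that of the local contact discontinuity. We compute the leading violation of molecular chaos. For a sharp wall we also obtain the profile of the contact discontinuities and the exact coefficient of the $\sqrt t$ growth of the entropy.

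\vspace{0.6cm}

\section{Introduction}

Joining two homogeneous half-lines is the basic way of driving an integrable system out of equilibrium, and generalized hydrodynamics was developed to solve this problem \cite{CDY,BCDF}. The gas of hard rods is the interacting model in which that theory can be compared most directly with mechanics. Its Euler equations go back to Percus \cite{Percus} and were proved in \cite{BDS}. Doyon and Spohn \cite{DS} solved them for a domain wall and found one contact discontinuity for each velocity. They also discussed the Navier-Stokes correction, but left its quantitative effect on the solution open.

Much has been learned since. Euler-scale fluctuations were treated rigorously in \cite{FFGS}. For a wall between a single-velocity gas and a thermal gas, the $\sqrt t$ broadening of the front was observed and explained in \cite{SDSK}. Powdel and Kundu \cite{PK} extended Percus' exact formula for the one-particle density, derived a Gaussian correction to the Euler solution, and compared it for such a wall with a numerical solution of the Navier-Stokes equation. Microscopic formulae are also available for density correlations \cite{MCK} and for the statistics of the particle current \cite{MMK}.

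The status of the Navier-Stokes equation itself has changed. It describes fluctuations in equilibrium \cite{LPS,Spohn,FO}, and Boldrighini and Suhov \cite{BS} proved the nonlinear equation at macroscopic time $0^+$ for a class of local equilibrium states. At positive macroscopic times, however, the dynamics builds up long-range correlations \cite{BMFT}. H\"ubner, Biagetti, De Nardis and Doyon \cite{HBDD1,HBDD2} computed the first correction to the Euler solution for smooth profiles. They found that these correlations contribute at the same order as the viscosity, so that the Navier-Stokes equation in general fails beyond linear response. Kundu \cite{Kundu} reached the same conclusion for a second class of initial states.

In this paper we solve the domain wall problem to all orders in $1/t$. The general coefficient is given in \eqref{series}, and the first correction in \eqref{first}. No spatial averaging is involved, and all remainders are controlled. The starting point is an exact sum of the type introduced by Percus; what is new is its complete asymptotic evaluation and the conclusions drawn from it.

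The main conclusion is \eqref{NS}: for a domain wall the nonlinear Navier-Stokes equation does hold, at all positive macroscopic times and with no smallness assumption. To our knowledge this is the first proof of that equation for hard rods far from equilibrium beyond time $0^+$. It was observed in \cite{HBDD2} that the deviation from Navier-Stokes is governed by the correlations of incoming pairs. We prove that for a domain wall these are confined to a velocity window of width $t^{-1/2}$. They affect the current only at order $t^{-2}$, by the explicit amount \eqref{defect}. There is no conflict with the simulations of \cite{HBDD1}, in which the width of the wall is scaled together with the time of observation.

Section \ref{sec:rods} recalls the dynamics and its hydrodynamic closures. Section \ref{sec:wall} contains the solution of the domain wall problem. Section \ref{sec:diss} treats molecular chaos, the Navier-Stokes equation and the entropy. The asymptotic estimates used throughout are proved in the appendix.

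\section{Hard rods and their hydrodynamics}\label{sec:rods}

\subsection{Dynamics and mean currents}

The rods have length $a>0$ and unit mass. We use their classical representation by free points \cite{Percus,BDS,LPS}, in the height function form of \cite{FFGS}. Take points $(y_j,v_j)$ moving on the lines $y_j+v_jt$. Divide them into left points and right points, so that initially every left point lies to the left of every right point. The height is
\begin{equation}\label{height}
H(y,t)=\#\{j\text{ right}:\,y_j+v_jt<y\}-\#\{j\text{ left}:\,y_j+v_jt>y\}.
\end{equation}
In the states considered below, almost surely only finitely many lines meet a bounded region of space-time, and no three lines meet at one point.

The map $y\mapsto y+aH(y,t)$ is strictly increasing and jumps by $a$ at each point. The intervals jumped over are the rods. Rod $j$ moves with velocity $v_j$ as long as its line crosses no other. When two lines cross, the two rods are in contact and exchange places, which up to labels is an elastic collision. Hence this construction is the hard rod dynamics.

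Let $f(x,t;dv)\,dx$ be the mean number of rod centres in $dx$ with velocity in $dv$. A test function is a smooth function all of whose derivatives grow at most polynomially. Each test function $\phi(v)$ defines a conserved density $q_\phi=\int\phi f$, and $\rho=q_1$. We often omit the argument $t$. The probability that the point $x$ is not covered by a rod is
\begin{equation}\label{Q}
Q(x)=1-\int_{-a/2}^{a/2}ds\,\rho(x+s).
\end{equation}

For $w<v$, let $(v-w)f^{(2)}(x;dv,dw)\,dx\,dt$ be the mean number of collisions during $dt$ with contact point in $dx$ and incoming velocities $v,w$. A collision carries the charge $\phi(v)-\phi(w)$ across every point within distance $a/2$ of the contact. Therefore $\p_tq_\phi+\p_xj_\phi=0$, with the exact mean current
\begin{equation}\label{current}
j_\phi(x)=q_{v\phi}(x)+\int_{-a/2}^{a/2}ds\iint K f^{(2)}(x+s),\qquad
K(v,w)=(v-w)_+\big(\phi(v)-\phi(w)\big).
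\end{equation}
The kernel $K$ is continuously differentiable and vanishes quadratically on the diagonal.

\subsection{Euler, Navier-Stokes and Enskog currents}

A hydrodynamic or kinetic equation expresses $j_\phi$ through $f$ alone. We need three such expressions. All are built from
\begin{equation}
T(x_1,x_2)=\iint K(v,w)\,f(x_1;dv)\,f(x_2;dw).
\end{equation}
The Euler current is
\begin{equation}\label{euler}
j^{\rm E}_\phi[f]=q_{v\phi}+\frac{a\,T(x,x)}{1-a\rho}=\frac{q_{v\phi}-a\,q_vq_\phi}{1-a\rho}.
\end{equation}
The Navier-Stokes equation of \cite{BS,DS} states that $j_\phi=j^{\rm E}_\phi[f]-\mathcal N_\phi[f]$, where
\begin{align}
\mathcal N_\phi[f]&=\frac{a^2}{2(1-a\rho)}\iint dv\,dw\,\phi(v)\,|v-w|\big(f(w)\p_xf(v)-f(v)\p_xf(w)\big)\nonumber\\
&=\frac{a^2}{2(1-a\rho)}\,(\p_1T-\p_2T)(x,x).\label{visc}
\end{align}
The second form follows from $K(v,w)-K(w,v)=|v-w|(\phi(v)-\phi(w))$. It is the one we use, since the true $\p_xf$ is only a distribution in $v$.

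Finally, put $f^{\rm L}(x)=f(x-a/2)$ and $f^{\rm R}(x)=f(x+a/2)$. The hypothesis of molecular chaos is $f^{(2)}=Q^{-1}f^{\rm L}\otimes f^{\rm R}$. It gives the revised Enskog equation \cite{Bul}, whose current is
\begin{equation}\label{enskog}
j^{\rm Ens}_\phi[f]=q_{v\phi}+\int_{-a/2}^{a/2}ds\,\frac{T(x+s-a/2,\,x+s+a/2)}{Q(x+s)}.
\end{equation}
These functionals will always be evaluated on the true mean density $f$.

\section{Domain wall initial state, beyond the Euler scale}\label{sec:wall}

A generalized Gibbs ensemble (GGE) with density $f(v)$ corresponds to Poisson points with intensity $n(v)\,dy\,dv$, where $n=f/(1-a\rho)$. We fix two nonnegative Schwartz functions $n_\pm$. The initial state consists of the following independent parts.
\begin{itemize}
\item The left points are Poisson with intensity $n_-$ on $y<b_-$.
\item The right points are Poisson with intensity $n_+$ on $y>b_+$, together with $N$ core points at $b_-\le b_1<\dots<b_N\le b_+$. The core velocities are independent, with densities $h_i$ and distribution functions $G_i$.
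\end{itemize}
The junction $(b_\pm,N,b_i,h_i)$ may itself be random. We require only that $N,|b_\pm|\le R$ for some constant $R\ge1$, and that the $h_i$ stay in a bounded subset of Schwartz space.

The case $N=0$, $b_\pm=0$ is the \emph{sharp wall}: two half-line GGEs separated by a partition which is removed at $t=0$. The class also contains the Gibbs states whose activity depends on $x$ in an arbitrary way inside a bounded interval, subject to the bound on the velocity densities. Indeed, conditioning on the rods in a slightly larger interval leaves two independent half-line GGEs.

Set $\Delta=n_+-n_-$ and $\sn(u;v)=n_+(v)\chi(v<u)+n_-(v)\chi(v>u)$, with $\chi$ the indicator function. Define
\begin{equation}
\big(\kappa_\phi,\ \mu_\phi,\ \sigma_\phi\big)(u)=\int dv\,\big(1,\ u-v,\ |u-v|\big)\,\phi(v)\,\sn(u;v).
\end{equation}
The index is omitted for $\phi=1$. If $\kappa^\pm_\phi$ is the contribution of $n_\pm$ to $\kappa_\phi$, then
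\begin{equation}\label{derivs}
\kappa_\phi'=\phi\Delta,\qquad\mu_\phi'=\kappa_\phi,\qquad\sigma_\phi'=\kappa^+_\phi-\kappa^-_\phi .
\end{equation}
We assume $\sigma(u)>0$ for all $u$. This only excludes rays on which there is vacuum, and it holds for instance if one of $n_\pm$ is strictly positive.

The function $g(u)=u+a\mu(u)$ has $g'=1+a\kappa\ge1$. In this notation the solution of Doyon and Spohn is
\begin{equation}\label{DS}
f^{(0)}(\xi;v)=\theta\,\sn(v_*;v),\qquad \xi=x/t,\quad v_*=g^{-1}(\xi),\quad\theta=1/g'(v_*)=1-a\rho^{(0)}.
\end{equation}
In asymptotic formulae, functions of $u$ written without argument are evaluated at $v_*(\xi)$, so that $\p_\xi=\theta\,\p_u$. All error terms refer to $t\to\infty$ and are uniform for $\xi$ in compact sets. Positive constants $c,C$ may change from line to line.

\subsection{Exact solution at finite times}

We first fix the junction. The formulae of this subsection are linear in the state and can be averaged afterwards.

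Write $\ep=1/t$ and $u=y/t$, and label the sources of points by $\alpha\in\{-,1,\dots,N,+\}$. Their mean densities at $(y,t)$ are
\begin{equation}\label{nu}
\begin{gathered}
\nu_-(y;dv)=n_-(v)\chi(v>u-\ep b_-)\,dv,\qquad \nu_+(y;dv)=n_+(v)\chi(v<u-\ep b_+)\,dv,\\
\nu_i(y;dv)=\ep\,h_i(v)\,\delta(v-u+\ep b_i)\,dv .
\end{gathered}
\end{equation}
Let $\lambda_\pm(u)=\int dw\,(\pm(u-w))_+\,n_\pm(w)$, so that $\mu=\lambda_+-\lambda_-$ and $\sigma=\lambda_++\lambda_-$. By \eqref{height}, $H(y,t)$ is the difference of two Poisson variables with means $t\lambda_\pm(u-\ep b_\pm)$, plus $N$ Bernoulli variables, all independent. Hence
\begin{equation}\label{gen}
\E\,e^{zH(y,t)}=e^{t\Lambda(u,z)}Z(u,z,\ep),\qquad\Lambda(u,z)=\sum_\pm\lambda_\pm(u)(e^{\pm z}-1),
\end{equation}
where
\begin{equation}\label{Z}
Z=\exp\Big(\sum_\pm(e^{\pm z}-1)\frac{\lambda_\pm(u-\ep b_\pm)-\lambda_\pm(u)}{\ep}\Big)\prod_{i=1}^N\big(1+(e^z-1)G_i(u-\ep b_i)\big).
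\end{equation}

We use the Mecke formula \cite{LP}: the mean of a sum over tuples of distinct Poisson points is an integral against the product intensity, in which the remaining points have the law of the original process. Accordingly, let $H_\alpha$, $H_{\alpha\beta}$, \dots\ be the height with the indicated core points removed. An index $\pm$ removes nothing.

A point $x$ not covered by a rod has a unique height $m$, and its free coordinate is
\[
y_m=x-am,\qquad m\in\Z .
\]
The same holds for the end of a rod and for the contact point of a collision. A marked right point adds $1$ to the height on its right, and a marked left point adds $-1$ to the height on its left. Summing over $m$ gives
\begin{align}
Q(x)&=\sum_m\Prob\big(H(y_m)=m\big),\label{exQ}\\
f^{\rm L}(x;dv)&=\sum_{m,\alpha}\nu_\alpha(y_m;dv)\,\Prob\big(H_\alpha(y_m)=m-\chi(\alpha\ne-)\big),\label{exL}\\
f^{\rm R}(x;dw)&=\sum_{m,\beta}\nu_\beta(y_m;dw)\,\Prob\big(H_\beta(y_m)=m+\chi(\beta=-)\big),\label{exR}\\
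f^{(2)}(x;dv,dw)&=\sum_{m,\alpha,\beta}\nu_\alpha(y_m;dv)\,\nu_\beta(y_m;dw)\nonumber\\
&\hspace{2cm}\times\Prob\big(H_{\alpha\beta}(y_m)=m-\chi(\alpha\ne-)+\chi(\beta=-)\big).\label{ex2}
\end{align}
Core indices are never repeated in such sums. In \eqref{ex2} we used that crossings of independent lines have intensity $(v-w)\,\nu_\alpha\otimes\nu_\beta\,dy\,dt$, where $v-w$ comes from the Jacobian of the passage to the crossing point. Equation \eqref{exL} is the two-sided analogue of the formula of Percus \cite{Percus,PK}.

The local state is determined by the densities of clusters. Let $0=d_1<\dots<d_k$, and let $F(x)$ be the density of $k$ consecutive rods with left ends at $x+d_j+a(j-1)$, weighted with a test function $\Psi(v_1,\dots,v_k)$. The same reasoning gives
\begin{multline}\label{exF}
F(x)=\sum_{m,\alpha_1,\dots,\alpha_k}\int\Psi\prod_{j=1}^k\nu_{\alpha_j}(y_m+d_j;dv_j)\\
\times\Prob\big(H_{\alpha_1\dots\alpha_k}(y_m)=m+\#\{j:\alpha_j=-\},\ \text{no further point in }(y_m,y_m+d_k)\big).
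\end{multline}

\subsection{Expansion to all orders}

These sums have a common form. Call $B(u,z,\ep)$ an \emph{amplitude} if it is smooth on $\R\times\mathbb C\times[0,1]$, entire and $2\pi i$-periodic in $z$, and if each of its derivatives is bounded by a polynomial in $u$, uniformly in $\ep$ and in $|\mathrm{Re}\,z|\le1$. Put
\begin{equation}\label{SB}
p_B(y;m)=\int_{-\pi}^{\pi}\frac{d\tau}{2\pi}\,e^{t\Lambda(u,i\tau)-im\tau}B(u,i\tau,\ep),\qquad S_B(x,t)=\sum_mp_B(y_m;m).
\end{equation}
This class is closed under differentiation, because
\begin{equation}\label{closed}
\p_yp_B=p_{\tilde B},\qquad\tilde B=B\,\p_u\Lambda+\ep\,\p_uB .
\end{equation}

The difference quotients in \eqref{Z} equal $-b_\pm\int_0^1ds\,\lambda_\pm'(u-s\ep b_\pm)$, so they are bounded together with all derivatives. Hence $Z$ is an amplitude. Every probability in \eqref{exQ}--\eqref{ex2} is therefore some $p_B(y_m;m)$ with $B(u,0,\ep)=1$. In particular $Q=S_Z$, and $q_\phi(x)=S_{B_\phi}(x+a/2)$ with
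\begin{equation}\label{Bphi}
B_\phi=Z\big(e^z\kappa^+_\phi(u-\ep b_+)+\kappa^-_\phi(u-\ep b_-)\big)+\ep\,e^z\sum_iZ_i\,(\phi h_i)(u-\ep b_i).
\end{equation}
Here $Z_i$ is $Z$ without its $i$-th factor.

The collision term $\iint Kf^{(2)}$ is also of the form $S_B$, since $\iint K\,\nu_\alpha\otimes\nu_\beta$ is smooth in $(u,\ep)$. For $\alpha\ne\beta$ the sign of $v-w$ is fixed on the support, because the sources are ordered. For $\alpha=\beta=\pm$ one integrates a smooth function over $w<v<u-\ep b_+$ or over $u-\ep b_-<w<v$.

For $F$, the empty interval changes \eqref{Z} in three ways. The term $\lambda_-(u-\ep b_-)$ becomes $\lambda_-(u+\ep d_k-\ep b_-)$. The mean number of Poisson points in the interval, again a sum of difference quotients, is subtracted from the exponent. The probability that core point $i$ lies in the interval is subtracted from the $i$-th factor. The result is an amplitude which equals $e^{-\kappa(u)d_k}$ at $z=\ep=0$. Thus $F$ too is of the form $S_B$.

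The appendix proves three properties of \eqref{SB}. Let $u_m=y_m/t$ and $\delta_m=|u_m-v_*|+R/t$. First, the sum is localized:
\begin{equation}\label{loc}
|p_B(y_m;m)|\le\pi_m:=Ct^{-1/2}e^{-ct\min(\delta_m,\delta_m^2)},\qquad\sum_m\pi_m\delta_m^k\le C_k\,t^{-k/2}.
\end{equation}
This remains true if $x$ is displaced by a bounded amount while $v_*$ is kept fixed. Secondly, for bounded $U=(u_m-v_*)/\omega$,
\begin{equation}\label{clt}
p_B(y_m;m)=\frac{B(v_*,0,0)\,e^{-U^2/2}+o(1)}{\sqrt{2\pi t\sigma}},\qquad\omega=a\theta\sqrt{\sigma/t}.
\end{equation}
Thirdly,
\begin{equation}\label{series}
S_B(t\xi,t)\simeq\sum_{k\ge0}\frac1{k!}\Big(-\frac at\Big)^k\p_\xi^k\Big[\theta\,\p_z^k\Big(e^{t(\Lambda(v_*,z)-z\mu(v_*))}B(v_*,z,1/t)\Big)\Big|_{z=0}\Big].
\end{equation}
Since $\Lambda-z\mu=O(z^2)$, the right-hand side is a formal series $\sum_lc_l(\xi)t^{-l}$ with smooth coefficients, and only $k\le2l$ contributes to $c_l$. The sign $\simeq$ means that keeping the terms $l<L$ leaves an error $O(t^{-L})$, for every $L$, and that the series may be differentiated term by term in $x$.

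A bounded shift of $x$, as in \eqref{current}, is accounted for by Taylor expansion of the $c_l$. All bounds are uniform in the junction, so we may average over it. We have obtained our first result.

\medskip
\noindent\emph{Every density $q_\phi$, every current $j_\phi$ and every cluster density $F$ has at $x=t\xi$ a complete asymptotic expansion in integer powers of $1/t$, with coefficients given by \eqref{series}. In particular}
\begin{equation}\label{local}
F=\theta\,e^{-\kappa d_k}\int\Psi\prod_{j=1}^k\sn(v_*;v_j)\,dv_j+O(t^{-1}),
\end{equation}
\emph{and the leading term is the value of $F$ in the GGE with density \eqref{DS}.}

\subsection{The first correction}

The terms $k\le2$ of \eqref{series} give
\begin{equation}\label{order1}
S_B=\theta B+\frac1t\Big(\theta\,\p_\ep B-a\,\p_\xi(\theta\,\p_zB)+\frac{a^2}2\p_\xi^2(\theta\sigma B)\Big)+O(t^{-2}),
\end{equation}
with $B$ and its derivatives taken at $(v_*,0,0)$. The junction enters through the single function
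\begin{equation}
\gamma(u)=\E\,\p_zZ(u,0,0)=\E\Big(\sum_iG_i(u)-b_+\lambda_+'(u)+b_-\lambda_-'(u)\Big).
\end{equation}
Indeed, the average of \eqref{Bphi} has $B=\kappa_\phi$, $\p_\ep B=\gamma'\phi$ and $\p_zB=\kappa^+_\phi+\gamma\kappa_\phi$. The leading term is $q^{(0)}_\phi=\theta\kappa_\phi$, in agreement with \eqref{DS}.

The shift of $x$ by $a/2$ adds $\frac a2\p_\xi(\theta\kappa_\phi)$ to the coefficient of $1/t$. By \eqref{derivs}, this combines with $-a\p_\xi(\theta\kappa^+_\phi)$ to $-\frac a2\p_\xi^2\sigma_\phi$. The terms containing $\gamma$ are $\theta\gamma'\phi-a\p_\xi(\gamma q^{(0)}_\phi)$. They simplify by means of $\p_\xi q^{(0)}_\phi=\theta^2\Delta\,(\phi-aq^{(0)}_\phi)$ and $g''=a\Delta$. Thus $q_\phi=q^{(0)}_\phi+t^{-1}q^{(1)}_\phi+O(t^{-2})$ with
\begin{equation}\label{first}
q^{(1)}_\phi=\frac a2\,\p_\xi^2\big(a\sigma q^{(0)}_\phi-\sigma_\phi\big)+\Big(\frac{\gamma}{g'}\Big)'(v_*)\,\big(\phi(v_*)-aq^{(0)}_\phi\big).
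\end{equation}
For the sharp wall $\gamma=0$, and for example
\[
\rho=\rho^{(0)}-\frac a{2t}\,\p_\xi^2(\theta\sigma)+O(t^{-2}).
\]

\noindent\textit{Remark}. As a check, take the stationary GGE with $n_\pm=n$. With probability $\theta$ the origin is not covered and the state is a sharp wall. With probability $a\theta\kappa$ there is one core rod, with $b_-=b_1=b_+$ and $h_1=n/\kappa$. Hence $\gamma'=a\theta n$. The two terms in \eqref{first} are then $\mp a\theta^2n\,(\phi-aq^{(0)}_\phi)$ and cancel, as they must.

\section{Dissipative corrections}\label{sec:diss}

\subsection{Molecular chaos}

Consider the signed measure
\begin{equation}
D=f^{(2)}-Q^{-1}f^{\rm L}\otimes f^{\rm R}\qquad\text{on }\{w<v\}.
\end{equation}
It is small for a simple reason. An incoming rod with $w<v_*$ comes from the right reservoir and has not yet contributed to the height, so its presence carries no information on its partner. The same holds for a rod with $v>v_*$ coming from the left. Since $w<v$, at least one of the two cases applies.

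To make this precise, write
\begin{equation}\label{split}
D=E^{(2)}-Q^{-1}f^{\rm L}\otimes E^{\rm R},\qquad E^{(2)}=f^{(2)}-f^{\rm L}\otimes n_+,\qquad E^{\rm R}=f^{\rm R}-Q\,n_+ .
\end{equation}
Both $E^{(2)}$ and $E^{\rm R}$ are linear in the state, so the bounds that follow survive the average over the junction. For $\beta=+$ the probability in \eqref{ex2} is exactly the one in \eqref{exL}, and the probability in \eqref{exR} is exactly the one in \eqref{exQ}. Hence $E^{(2)}$ and $E^{\rm R}$ are given by \eqref{ex2} and \eqref{exR} with $\nu_+(y_m;dw)$ replaced by $\nu_+(y_m;dw)-n_+(w)dw$. By \eqref{nu}, their $m$-th terms are supported on
\[
w\ge u_m-\ep b_+\ge v_*-\delta_m .
\]

On the region $\{w<v,\ v+w\le2v_*\}$ this forces both $v$ and $w$ into the interval $I_m=[v_*-\delta_m,v_*+\delta_m]$. Every $\nu_\alpha(y;\cdot)$ gives $I_m$ a mass at most $C\delta_m$, whatever $y$ is. By \eqref{loc} so does $f^{\rm L}$. Moreover $Q\to\theta>0$. On the region $\{w<v,\ v+w>2v_*\}$ we argue symmetrically, using $\alpha=-$ and subtracting $n_-\otimes f^{\rm R}$. The $m$-th term is then supported on $v\le v_*+\delta_m$, which again forces $v,w\in I_m$. Altogether,
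\begin{equation}\label{Dm}
D=\sum_mD_m,\qquad\mathrm{supp}\,D_m\subset I_m\times I_m,\qquad|D_m|(I_m\times I_m)\le C\pi_m\delta_m^2 .
\end{equation}
Summing over $\delta_m\ge\delta$ yields the following.

\medskip
\noindent\emph{Molecular chaos holds up to an exponentially small error, unless both velocities are close to $v_*$. For $0\le\delta\le1$,}
\begin{equation}\label{chaos}
|D|\big(\{\max(|v-v_*|,|w-v_*|)\ge\delta\}\big)\le C\,t^{-1}e^{-ct\delta^2}.
\end{equation}

On $I_m\times I_m$ we have $|K|\le C\delta_m^2(1+\delta_m)^C$. Hence \eqref{Dm} and \eqref{loc} give $\iint KD=O(t^{-2})$. To find the coefficient, set $v=v_*+\omega p$ and $w=v_*+\omega p'$. By the same bounds, the region $\max(|p|,|p'|)>P$ contributes at most $Ct^{-2}e^{-cP}$. On the remaining region,
\[
K=\omega^2\phi'(v_*)\,(p-p')_+^2+O(\omega^3).
\]
There the terms of $D$ with a core index have mass $O(\ep\omega)$ and contribute $O(t^{-5/2})$. The other terms have bounded densities.

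By \eqref{clt} and \eqref{loc}, each of the probabilities in \eqref{exQ}--\eqref{ex2}, viewed as a weight on $U=(u_m-v_*)/\omega$, converges to $\theta$ times the standard Gaussian law. Denote its distribution function by $\Phi$. The density of $\nu_-+\nu_+$ at $v$ tends to $n_-+\Delta\,\chi(U>p)$. Therefore the density of $D$ tends to
\[
\theta\Delta^2\,\mathrm{Cov}\big(\chi(U>p),\chi(U>p')\big)=\theta\Delta^2\,(1-\Phi(p))\,\Phi(p').
\]
For independent standard Gaussians $U,U'$,
\[
\iint_{p'<p}dp\,dp'\,(p-p')^2(1-\Phi(p))\,\Phi(p')=\tfrac1{12}\,\E\,(U-U')_+^4=\tfrac12 .
\]
Letting $t\to\infty$ and then $P\to\infty$ gives $\iint KD=\frac12\theta\Delta^2\phi'(v_*)\,\omega^4+o(t^{-2})$. Comparing \eqref{current} with \eqref{enskog}, we conclude as follows.

\medskip
\noindent\emph{The revised Enskog equation is correct at orders $1$ and $t^{-1}$. At the next order its error is}
\begin{equation}\label{defect}
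j_\phi-j^{\rm Ens}_\phi[f]=\frac{a^5\theta^5\sigma^2\Delta^2\,\phi'(v_*)}{2t^2}+o(t^{-2}).
\end{equation}

\subsection{Navier-Stokes equation}

Formally, \eqref{visc} is the first term in the Taylor expansion of \eqref{enskog}. This step needs care, because near $v_*$ the density varies on the length scale $\sqrt t$ rather than $t$.

Fix $x=t\xi$. Write $\sn=\sn(v_*;\cdot)=\sn_++\sn_-$, where $\sn_\pm$ is the part coming from $n_\pm$. For $|x'-x|\le a$, and with $v_*$ kept fixed, define $r(x')$ by
\begin{equation}\label{decomp}
f(x')=Q(x'-a/2)\,\sn_++Q(x'+a/2)\,\sn_-+r(x').
\end{equation}
By \eqref{exQ}, $r(x')$ is the sum \eqref{exL} at the point $x'+a/2$, with $\nu_\pm$ replaced by $\nu_\pm-\sn_\pm$. Its $m$-th term is supported in $I_m$ and has total variation at most $C\pi_m\delta_m$.

We differentiate this sum term by term in $x'$, which is justified by \eqref{loc}. There are three kinds of terms.
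\begin{itemize}
\item A derivative of a probability is again bounded by $\pi_m$, by \eqref{closed}.
\item A derivative of $\nu_\pm$ is an atom in $I_m$, of mass at most $C\ep\le C\delta_m$.
\item A derivative of $\nu_i$ is the functional $\psi\mapsto\ep^2(h_i\psi)'(u_m-\ep b_i)$. It is only applied to $C^1$ functions, and contributes $O(t^{-2})$ to every expression below.
\end{itemize}
In particular $T$ is continuously differentiable. Leaving aside the terms of the third kind, we have
\begin{equation}\label{rmom}
\int|v-v_*|^k\,\big(|r|+|\p r|\big)(dv)\le C_k\,t^{-(k+1)/2}.
\end{equation}

If $\psi$ is a polynomial, we can insert the expansions of $q_\psi$, $Q$ and their derivatives into \eqref{decomp}. Since $\p_\xi(\theta\kappa_\psi)-\kappa_\psi\,\p_\xi\theta=\theta^2\Delta\,\psi(v_*)$, this gives
\begin{equation}\label{rpsi}
\int\psi\,r=O(t^{-1}),\qquad\int\psi\,\p r=t^{-1}\theta^2\Delta\,\psi(v_*)+O(t^{-2}).
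\end{equation}
These relations extend to every $\psi\in C^2$ for which $\psi''$ is locally Lipschitz with polynomially growing constant. Indeed, subtract the second-order Taylor polynomial at $v_*$ and apply \eqref{rmom} with $k\ge3$ to the remainder. The functions $\psi(v)=\int dw\,K(v,w)\,\sn_\pm(w)$ are of this kind, because
\[
\psi''(v)=\int_{w<v}dw\,\big(2\phi'(v)+(v-w)\phi''(v)\big)\sn_\pm(w).
\]
The same holds with the roles of $v$ and $w$ exchanged.

Now insert \eqref{decomp} into $\p_1T(x_1,x_2)$, where $|x_1-x|,|x_2-x|\le a$. Up to a polynomial factor, $|K|$ is bounded by $|v-v_*|^2+|w-v_*|^2$. By \eqref{rmom}, the term $\p r\otimes r$ is therefore $O(t^{-3/2}t^{-1/2})$. The remaining terms are evaluated with \eqref{rpsi}, $Q=\theta+O(t^{-1})$ and $\p_xQ=t^{-1}\p_\xi\theta+O(t^{-2})$. Treating $\p_2T$ in the same way, we find
\begin{equation}\label{dT}
\begin{aligned}
t\,\p_1T(x_1,x_2)&=\theta\,\p_\xi\theta\iint K\,\sn\otimes\sn+\theta^3\Delta\int dw\,K(v_*,w)\,\sn(w)+O(t^{-1}),\\
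t\,\p_2T(x_1,x_2)&=\theta\,\p_\xi\theta\iint K\,\sn\otimes\sn+\theta^3\Delta\int dw\,K(w,v_*)\,\sn(w)+O(t^{-1}).
\end{aligned}
\end{equation}

The leading terms do not depend on $x_1,x_2$. Hence, for $|s|\le a/2$,
\[
T\big(x+s-\tfrac a2,\,x+s+\tfrac a2\big)=T+s\,(\p_1T+\p_2T)-\tfrac a2(\p_1T-\p_2T)+O(t^{-2}),
\]
with the right-hand side taken at $(x,x)$. By \eqref{Q} and the expansion of $\rho$,
\[
Q(x+s)=1-a\rho(x)+s\,t^{-1}\p_\xi\theta+O(t^{-2}).
\]
In \eqref{enskog} the terms linear in $s$ integrate to zero, and products of first-order terms are $O(t^{-2})$. What remains is $j^{\rm E}_\phi[f]-\mathcal N_\phi[f]$. Together with \eqref{defect} and \eqref{dT}, this proves our main result.

\medskip
\noindent\emph{For every domain wall state of Section \ref{sec:wall} and every test function $\phi$, the true mean density and current satisfy the nonlinear Navier-Stokes law}
\begin{equation}\label{NS}
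j_\phi=j^{\rm E}_\phi[f]-\mathcal N_\phi[f]+O(t^{-2}),
\end{equation}
\emph{uniformly for $x/t$ in compact sets. The viscous term is}
\begin{equation}\label{Nvalue}
\mathcal N_\phi[f]=\frac{a^2\theta^2\Delta}{2t}\,\big(\sigma\,\phi(v_*)-\sigma_\phi\big)+O(t^{-2}).
\end{equation}

If space and time are rescaled by a large factor $\ell$, the viscous term is thus of order $\ell^{-1}$ and the error of order $\ell^{-2}$, at every positive macroscopic time.

As a consequence, the current through a ray has no correction of order $1/t$:
\begin{equation}\label{ray}
j_\phi-\xi q_\phi=-\mu_\phi(v_*)+O(t^{-2}).
\end{equation}
The leading term follows from \eqref{euler} and \eqref{DS}. Let $c_1(\xi)$ be the coefficient of $1/t$. By the conservation law, the charge between the rays $\xi_1$ and $\xi_2$ contains the term $(c_1(\xi_1)-c_1(\xi_2))\log t$. But this charge equals $t\int_{\xi_1}^{\xi_2}d\xi\,q^{(0)}_\phi+O(1)$, so $c_1$ is constant. By \eqref{NS} and \eqref{Nvalue}, $c_1$ is a linear combination of $q^{(1)}_1$, $q^{(1)}_v$, $q^{(1)}_\phi$, $q^{(1)}_{v\phi}$ and $\Delta$, with polynomially bounded coefficients. By \eqref{first}, all of these decay faster than any power as $\xi\to\infty$. Hence $c_1=0$.

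In particular, the currents at the origin reach their steady values with error $O(t^{-2})$, whereas the densities there have the $1/t$ correction \eqref{first}.

\subsection{Contact profile and entropy}

In this subsection the wall is sharp. Then $f(x,t;v)$ is a bounded function, and the Gaussian limit used above, applied to \eqref{exL}, gives
\begin{equation}\label{erf}
f(t\xi,t;v_*+\omega p)\to\theta\,\hat n(p),\qquad\hat n(p)=n_+(v_*)\big(1-\Phi(p)\big)+n_-(v_*)\,\Phi(p),
\end{equation}
locally uniformly in $p$. At fixed $v$, the discontinuity at $x=tg(v)$ is thus broadened to an error function of variance $a^2\sigma(v)t$. This shape was anticipated in \cite{DS}, and Gaussian broadening was obtained for a particular wall in \cite{SDSK,PK}.

The hydrodynamic entropy density \cite{DS} is
\[
s[f]=\int dv\,\eta(f)+\rho\log(1-a\rho),\qquad\eta(n)=-n\log n .
\]
Its second term differs from the Euler value by $O(t^{-1})$. By \eqref{decomp}, so does $\int dv\,\eta(f-r)$. From \eqref{loc} we have $|r(v_*+\omega p)|\le Ce^{-c|p|}$, and $\eta$ is H\"older continuous on bounded sets. Dominated convergence therefore gives
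\[
\frac1\omega\int dv\,\big(\eta(f)-\eta(f-r)\big)\to\int dp\,\big(\eta(\theta\hat n)-\eta(\theta\bar n)\big)=\theta\int dp\,\big(\eta(\hat n)-\eta(\bar n)\big).
\]
Here $\bar n$ equals $n_+(v_*)$ for $p<0$ and $n_-(v_*)$ for $p>0$, and we used $\int dp\,(\hat n-\bar n)=0$.

Since $\hat n''=-p\,\hat n'$, two integrations by parts give
\[
\int dp\,\big(\eta(\hat n)-\eta(\bar n)\big)=-\int dp\,p\,\eta'(\hat n)\,\hat n'=\int dp\,\eta'(\hat n)\,\hat n''=\int dp\,\frac{\hat n'^2}{\hat n}=M(v_*),
\]
where
\begin{equation}
M(v)=\Delta(v)^2\int_\R dp\,\frac{\Phi'(p)^2}{n_+(v)(1-\Phi(p))+n_-(v)\,\Phi(p)},
\end{equation}
and $M(v)=0$ if $\Delta(v)=0$. Hence $s[f]-s[f^{(0)}]=\theta\omega M+o(t^{-1/2})$. We integrate this with $dx=t\,g'(v_*)\,dv_*$.

\medskip
\noindent\emph{For the sharp wall, the entropy between two rays exceeds its Euler value by}
\begin{equation}\label{entropy}
\int_{tg(v_1)}^{tg(v_2)}dx\,\big(s[f]-s[f^{(0)}]\big)=a\sqrt t\int_{v_1}^{v_2}dv\,\frac{\sqrt{\sigma(v)}}{g'(v)}\,M(v)+o(\sqrt t).
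\end{equation}
\emph{The coefficient is strictly positive unless $n_+=n_-$ on $[v_1,v_2]$.}

\section{Conclusions}

The self-similar solution of \cite{DS} is the first term of an explicit asymptotic series for the local state of the hard rod gas. The first correction depends on the junction through one scalar function, and for every junction the Navier-Stokes law holds at that order. At the next order molecular chaos fails, by the amount \eqref{defect}.

Our Navier-Stokes result says that the true mean density satisfies the equation up to the stated error. We have not studied the Cauchy problem for that equation with discontinuous data. Also, the constants depend on the width of the junction. Letting the width grow with $t$ should describe the crossover to the regime of \cite{HBDD1,HBDD2}. Finally, the reason for molecular chaos was only that one of two colliding quasiparticles arrives from a homogeneous reservoir. This suggests that \eqref{NS} has an analogue in other integrable systems, which remains to be shown.

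\appendix

\section{Asymptotics of the sums $S_B$}

We prove \eqref{loc}, \eqref{clt} and \eqref{series}. Each constant depends on $B$ only through finitely many of the bounds defining an amplitude.

\medskip
\noindent{\bf 1. Localization.} Let $d=m-t\mu(u)$. By periodicity we may move the contour in \eqref{SB} to $z=s+i\tau$ with $|s|\le1$. There
\[
\mathrm{Re}\,(\Lambda-z\mu)=\sum_\pm\lambda_\pm\big(e^{\pm s}-1\mp s-e^{\pm s}(1-\cos\tau)\big)\le\sigma(u)\,(s^2-c\tau^2).
\]
Choosing $s=\mathrm{sgn}(d)\min\big(1,|d|/(2t\sigma(u))\big)$ and integrating over $\tau$ gives
\begin{equation}\label{chernoff}
|p_B(tu;m)|\le\frac{C(1+|u|)^C}{\sqrt{1+t\sigma(u)}}\,\exp\Big(-\min\Big(\frac{d^2}{4t\sigma(u)},\frac{|d|}2\Big)\Big).
\end{equation}

At $u=u_m$ we have $ad=t\,(g(v_*)-g(u_m))$, and so $a|d|\ge t|u_m-v_*|$. Also $\sigma(u_m)\le C(1+|u_m-v_*|)$. The minimum in \eqref{chernoff} is thus at least $ct\min(|u_m-v_*|,|u_m-v_*|^2)$. If $|u_m-v_*|\le1$, then $\sigma(u_m)\ge c$ and the prefactor is $O(t^{-1/2})$. Otherwise, half of the exponent absorbs both the polynomial and a factor $t^{1/2}$.

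Changing $|u_m-v_*|$ by $O(1/t)$ only affects the constants. This proves the first bound in \eqref{loc}, also for displaced $x$. The second follows because the $u_m$ have spacing $a/t$.

\medskip
\noindent{\bf 2. Existence of an expansion.} Put $u_m=v_*+\zeta/\sqrt t$ and $\tau=\vartheta/\sqrt t$. By step 1, restricting $S_B$ to $|\zeta|,|\vartheta|\le\log t$ produces an error smaller than every power of $1/t$. The exponent in \eqref{SB} is
\[
t\big(\Lambda(u_m,i\tau)-i\tau\mu(u_m)\big)+\frac{i\tau t}a\big(g(u_m)-g(v_*)\big).
\]
This is $t$ times a smooth function of $(u_m-v_*,\tau)$ which has no constant or linear term at the origin. By Taylor's theorem, for any $L$ the integrand equals
\[
\exp\Big(-\frac{\sigma\vartheta^2}2+\frac{i\vartheta\zeta}{a\theta}\Big)\Big(\sum_{l<L}t^{-l/2}P_l(\zeta,\vartheta)+O\big(t^{-L/2}\log^{3L}t\big)\Big).
\]
The $P_l$ are polynomials with coefficients continuous in $\xi$, and $P_0=B(v_*,0,0)$.

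In the polynomial terms the two cutoffs can be removed again. Integration over $\tau$ turns the $l$-th term into $t^{-(l+1)/2}$ times a polynomial in $\zeta$ times $\exp(-\zeta^2/(2a^2\theta^2\sigma))$. The term $l=0$ gives \eqref{clt}.

The sum over $m$ runs over a lattice in $\zeta$ of spacing $a/\sqrt t$. By Poisson summation, the sum of a polynomial times a Gaussian equals $\sqrt t/a$ times its integral, up to $O(e^{-ct})$, uniformly in the position of the lattice. The remainder is summed over $O(\sqrt t\log t)$ values of $m$. Since $L$ is arbitrary, the logarithms can be dropped, and
\begin{equation}\label{half}
S_B(t\xi,t)=\sum_{l<L}t^{-l/2}\,\tilde c_l(\xi)+O(t^{-L/2})
\end{equation}
with continuous functions $\tilde c_l$.

\medskip
\noindent{\bf 3. The coefficients.} Let $\psi$ be smooth with compact support. Substituting $\xi=u+am/t$ in the $m$-th term gives
\[
\int d\xi\,\psi(\xi)\,S_B(t\xi,t)=\int du\sum_m\psi\big(g(u)+ad/t\big)\,p_B(tu;m).
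\]
By \eqref{loc}, we may restrict $u$ to a compact neighbourhood of $g^{-1}(\mathrm{supp}\,\psi)$, with exponentially small error. Expand $\psi$ about $g(u)$, keeping the orders $k<L$. By \eqref{chernoff} the remainder is at most
\[
Ct^{-L}\sum_m|d|^L\,|p_B(tu;m)|=O(t^{-L/2}).
\]
The $p_B(tu;m)$ are the Fourier coefficients of $e^{t\Lambda}B$, so that
\[
\sum_md^k\,p_B(tu;m)=\p_z^k\big(e^{t(\Lambda-z\mu)}B\big)\big|_{z=0}.
\]
Now change variables to $\xi=g(u)$, with $du=\theta\,d\xi$, and integrate by parts $k$ times. The result is the right-hand side of \eqref{series}, integrated against $\psi$.

Asymptotic coefficients are unique and $\psi$ is arbitrary. Hence in \eqref{half} the odd coefficients vanish and $\tilde c_{2l}=c_l$.

Finally, $\p_xS_B=S_{\tilde B}$ has an expansion of the same kind, by \eqref{closed}. The identity
\[
S_B(t\xi_2,t)-S_B(t\xi_1,t)=t\int_{\xi_1}^{\xi_2}d\xi\,S_{\tilde B}(t\xi,t)
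\]
shows that this expansion is $\sum_lc_l'(\xi)\,t^{-l-1}$. This completes the proof of \eqref{series}.

\begin{thebibliography}{99}

\bibitem{CDY} O.~A. Castro-Alvaredo, B.~Doyon and T.~Yoshimura, Emergent hydrodynamics in integrable quantum systems out of equilibrium, Phys. Rev. X {\bf 6}, 041065 (2016).

\bibitem{BCDF} B.~Bertini, M.~Collura, J.~De Nardis and M.~Fagotti, Transport in out-of-equilibrium XXZ chains: exact profiles of charges and currents, Phys. Rev. Lett. {\bf 117}, 207201 (2016).

\bibitem{Percus} J.~K. Percus, Exact solution of kinetics of a model classical fluid, Phys. Fluids {\bf 12}, 1560 (1969).

\bibitem{BDS} C.~Boldrighini, R.~L. Dobrushin and Yu.~M. Sukhov, One-dimensional hard rod caricature of hydrodynamics, J. Stat. Phys. {\bf 31}, 577 (1983).

\bibitem{DS} B.~Doyon and H.~Spohn, Dynamics of hard rods with initial domain wall state, J. Stat. Mech. (2017) 073210, arXiv:1703.05971.

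\bibitem{FFGS} P.~A. Ferrari, C.~Franceschini, D.~G.~E. Grevino and H.~Spohn, Hard rod hydrodynamics and the L\'evy Chentsov field, Ensaios Matem\'aticos {\bf 38} (2023).

\bibitem{SDSK} S.~K. Singh, A.~Dhar, H.~Spohn and A.~Kundu, Thermalization and hydrodynamics in an interacting integrable system: the case of hard rods, arXiv:2310.18684.

\bibitem{PK} M.~J. Powdel and A.~Kundu, Conserved densities of hard rods: microscopic to hydrodynamic solutions, arXiv:2407.17067.

\bibitem{MCK} I.~Mukherjee, S.~Chahal and A.~Kundu, Microscopic and hydrodynamic correlation in 1d hard rod gas, arXiv:2601.04951.

\bibitem{MMK} T.~Mondal, I.~Mukherjee and A.~Kundu, Probing fluctuating hydrodynamics through current fluctuations in hard rod gas, arXiv:2610.03180.

\bibitem{LPS} J.~L. Lebowitz, J.~K. Percus and J.~Sykes, Time evolution of the total distribution function of a one-dimensional system of hard rods, Phys. Rev. {\bf 171}, 224 (1968).

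\bibitem{Spohn} H.~Spohn, Hydrodynamical theory for equilibrium time correlation functions of hard rods, Ann. Phys. {\bf 141}, 353 (1982).

\bibitem{FO} P.~A. Ferrari and S.~Olla, Macroscopic diffusive fluctuations for generalized hard rods dynamics, arXiv:2305.13037.

\bibitem{BS} C.~Boldrighini and Yu.~M. Suhov, One-dimensional hard-rod caricature of hydrodynamics: ``Navier-Stokes correction'' for local equilibrium initial states, Commun. Math. Phys. {\bf 189}, 577 (1997).

\bibitem{BMFT} B.~Doyon, G.~Perfetto, T.~Sasamoto and T.~Yoshimura, Ballistic macroscopic fluctuation theory, SciPost Phys. {\bf 15}, 136 (2023).

\bibitem{HBDD1} F.~H\"ubner, L.~Biagetti, J.~De Nardis and B.~Doyon, Diffusive hydrodynamics from long-range correlations, arXiv:2408.04502.

\bibitem{HBDD2} F.~H\"ubner, L.~Biagetti, J.~De Nardis and B.~Doyon, Diffusive hydrodynamics of hard rods from microscopics, arXiv:2503.07794.

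\bibitem{Kundu} A.~Kundu, Quasiparticle dynamics and diffusive scale hydrodynamics in an inhomogeneous gas of hard rods, arXiv:2603.18522.

\bibitem{Bul} V.~B. Bulchandani, Revised Enskog equation for hard rods, J. Stat. Mech. (2024) 043205, arXiv:2309.15846.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press (2017), Chapter 4.

\end{thebibliography}

\end{document}
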